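\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Tangent discs and the boundary regularity of proper holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small Abstract. We give a short proof that a proper holomorphic mapping between
strictly pseudoconvex domains with $C^2$ boundaries is H\"older continuous with every
exponent less than one.}

\medskip

MSC: 32H40, 32H35.

Key words: strictly pseudoconvex domain, proper holomorphic mapping, reflection
principle, M.~Riesz inequality.

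\section{Introduction}

This note gives an elementary proof of the following theorem of A.~Sukhov.

\begin{thm}
\label{Main}
Let $f:\Omega_1\to\Omega_2$ be a proper holomorphic mapping between bounded strictly
pseudoconvex domains in $\C^n$ with boundaries of class $C^2$. Then $f$ has an extension
of class $C^\alpha(\overline\Omega_1)$ for all $0\le\alpha<1$.
\end{thm}

For $C^\infty$ boundaries, the smoothness of biholomorphisms up to the boundary is due to
Ch.~Fefferman \cite{Fe}. Boundaries of class $C^s$, $s>2$, were treated by L.~Lempert
\cite{Le2} and by S.~Pinchuk and S.~Khasanov \cite{PK}. For $C^2$ boundaries the classical
exponent is $1/2$ (G.~Henkin \cite{He}, S.~Pinchuk \cite{Pi1}). Sukhov proved Theorem
\ref{Main} in \cite{Su1} for $b\Omega_1$ of class $C^{2+\varepsilon}$, and removed the
$\varepsilon$ in \cite{Su2}. These two papers are the closest to ours. There $f$ is lifted
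to a mapping between wedges with totally real edges, which is continuous up to the edge by
a lemma from \cite{PK}. The source wedge is filled with discs by solving the Bishop
equation (in Sobolev spaces, for a $C^2$ boundary). The exponent then comes from
Harvey--Wells functions and from the estimates of \cite{CCS} for the Kobayashi metric near
a totally real manifold.

The proof below needs no wedges, no Bishop equation and no invariant metrics. We restrict
$f$ to a round disc which lies in a complex normal line and touches $b\Omega_1$ at one
point. On the boundary of this disc, $\overline f$ agrees with an explicit holomorphic map
up to two errors. The first is a small multiple of the increment of $f$, and the
M.~Riesz inequality absorbs it. The second is of the order of the distance to the point of
contact, which is small enough for every exponent $\alpha<1$. Apart from textbook facts we
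quote one result, Pinchuk's theorem that $f$ is unbranched. It is also used in \cite{Su1},
and it is not needed when $f$ is biholomorphic.

Several ideas are borrowed. Lemma \ref{Scaling} is an application of Pinchuk's scaling
method \cite{Pi3}, close to those in \cite{PK,Fo}; we prove it in full. Expressing
$\overline f$ through $f$ and $df$ is the reflection principle of Pinchuk \cite{Pi2} and
Lewy \cite{Lw}, developed in \cite{We,NWY}. A holomorphic covector along a disc appears in
Lempert's theory of stationary discs \cite{Le1}. Absorbing a small error by the Riesz
inequality is a standard device, used for instance in \cite{Su2} to solve the Bishop
equation. What seems to be new is that an approximate reflection on one explicit disc
suffices.

\section{Preliminaries}

We write $x=(x',x_n)$ for points of $\C^n$, and $\B\subset\C^n$, $\D\subset\C$ for the unit
ball and the unit disc. Covectors such as
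$\partial\rho=(\partial\rho/\partial z_1,\dots,\partial\rho/\partial z_n)$ are rows.
The letters $c,C$ stand for positive constants, and $X\asymp Y$ means $c\le X/Y\le C$.

\subsection{Classical results}

Let $\Omega$ be a bounded domain with $C^2$ boundary. By the Hopf lemma, a negative
subharmonic function on $\Omega$ is at most $-c\dist(\cdot,b\Omega)$. By the
Hardy--Littlewood lemma, a $C^1$ map $g$ on $\Omega$ with
$\|dg\|\le C\dist(\cdot,b\Omega)^{\alpha-1}$, $0<\alpha<1$, is of class
$C^\alpha(\overline\Omega)$. By H.~Cartan's theorem, an automorphism of $\B$ which fixes
the origin is unitary. The next result is from \cite{Pi3}.

\begin{prop}[Pinchuk]
\label{Cover}
A proper holomorphic mapping between bounded strictly pseudoconvex domains with $C^2$
boundaries in $\C^n$, $n\ge2$, is locally biholomorphic. Hence it is a finite covering.
\end{prop}

For $1<q<\infty$ and $0\le\tau<1$ put
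$$
\|g\|_{q,\tau}=\left(\frac1{2\pi}\int_{b\D}|g(\zeta)|^q\,
\frac{1-\tau^2}{|\zeta-\tau|^2}\,|d\zeta|\right)^{1/q}.
$$

\begin{prop}[M.~Riesz]
\label{Riesz}
There is a constant $A=A(q,n)$ such that, for all bounded holomorphic maps
$u,h:\D\to\C^n$ with $u(\tau)=0$,
$$
(1-\tau^2)|u'(\tau)|\le\|u\|_{q,\tau}\le A\,\|\overline u-h\|_{q,\tau}.
$$
\end{prop}

Indeed, an automorphism of $\D$ reduces the statement to $\tau=0$. The first inequality
then follows from the Cauchy formula. For the second, $u$ is the part of the Fourier series
of $u-\overline h$ with positive frequencies, and the projection onto this part is bounded
in $L^q$ (see \cite[Chapter 4]{Du}).

\subsection{Defining functions and dilations}

From now on $\Omega$ is also strictly pseudoconvex. Write $\Omega=\{\rho<0\}$, where
$\rho\in C^2(\C^n)$ is constant outside a ball, $d\rho\ne0$ on $b\Omega$, and the Levi form
of $\rho$ is positive definite on $\overline\Omega$. Then $-\rho\asymp\dist(\cdot,b\Omega)$
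in $\Omega$.

For $a\in\Omega$ near $b\Omega$, choose a matrix $E_a$ whose columns are orthogonal for the
Levi form at $a$, the first $n-1$ of them having Levi length one, and such that
$$
\partial\rho(a)E_a=(0,\dots,0,1).
$$
The matrices $E_a$ and $E_a^{-1}$ are uniformly bounded. Taylor's formula reads
\begin{equation}
\label{Taylor}
\rho(a+E_ax)=\rho(a)+2\re\big(x_n+S_a(x)\big)+|x'|^2+\kappa_a|x_n|^2+R_a(x).
\end{equation}
Here $S_a$ is a holomorphic quadratic form, its coefficients and $\kappa_a$ are bounded,
and $R_a(x)=o(|x|^2)$, $dR_a(x)=o(|x|)$ as $x\to0$, uniformly in $a$. Put
$$
D_t=\operatorname{diag}(\sqrt t,\dots,\sqrt t,t),\qquad T_a(x)=a+E_aD_{|\rho(a)|}\,x .
$$
By (\ref{Taylor}), every sequence $a_k\to b\Omega$ has a subsequence along which
\begin{equation}
\label{Model}
\frac{\rho\circ T_{a_k}}{|\rho(a_k)|}\longrightarrow
\sigma(x)=-1+2\re\big(x_n+S(x')\big)+|x'|^2
\end{equation}
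locally uniformly on $\C^n$, for some holomorphic quadratic form $S$. The Cayley transform
$y=\xi/(1+\xi_n)$, followed by the shear $y\mapsto(y',y_n-S(y'))$, is a biholomorphism
$\Phi$ of $\B$ onto $M=\{\sigma<0\}$. It satisfies
\begin{equation}
\label{Cayley}
\Phi(0)=0,\qquad d\Phi(0)=I,\qquad \sigma(\Phi(\xi))=-\frac{1-|\xi|^2}{|1+\xi_n|^2}.
\end{equation}

\begin{lemma}
\label{Normal}
The maps $T_a^{-1}\circ g$, where $g:\B\to\Omega$ is holomorphic and $a=g(0)$ is near
$b\Omega$, are uniformly bounded on each compact set $K\subset\B$.
\end{lemma}

\proof Let $t=|\rho(a)|$ and $\ell=\partial\rho(a)(g-a)$. For a fixed small $c$, the
function $\rho\circ g-c|g-a|^2$ is subharmonic and equals $-t$ at the origin. So the mean
of $|\rho\circ g|+c|g-a|^2$ over $\B$ is at most $t$. Taylor's formula gives
$2|\re\ell|\le|\rho\circ g|+t+C|g-a|^2$, so the mean of $|\re\ell|$ is at most $Ct$. Since
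$\ell(0)=0$, interior estimates give $|g-a|\le C_K\sqrt t$ and $|\ell|\le C_Kt$ on $K$. The
last component of $T_a^{-1}\circ g$ is $\ell/t$, and the others are $O(|g-a|/\sqrt t)$.
\qed

\subsection{Tangent discs}

Let $\nu$ be the inner unit normal at $p\in b\Omega$. For $r>0$ consider the disc
\begin{equation}
\label{Disc}
\varphi(\zeta)=p+r(1-\zeta)\nu,\qquad \zeta\in\overline\D .
\end{equation}

\begin{lemma}
\label{Tangent}
If $r$ is small enough, independently of $p$, then
$\varphi(\overline\D\setminus\{1\})\subset\Omega$ and
$$
|\partial\rho(p)-\partial\rho(\varphi)|\le|\rho(\varphi)|^{1/2}\ \mbox{ on }\overline\D,
\qquad
|\rho(\varphi)|^{1/2}\le C|1-\zeta|\ \mbox{ on }b\D .
$$
\end{lemma}

\proof We have $\rho(\varphi(\zeta))=-r|\nabla\rho(p)|\re(1-\zeta)+O(r^2|1-\zeta|^2)$.
Also $|1-\zeta|^2\le2\re(1-\zeta)$ on $\overline\D$, with equality on $b\D$. Hence
$-\rho(\varphi)\asymp r\re(1-\zeta)$ for small $r$. This gives the inclusion and the second
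estimate. It also gives $|\varphi-p|^2\le Cr|\rho(\varphi)|$, and the first estimate
follows because $\partial\rho$ is Lipschitz. \qed

\section{Proof of the main result}

Let $\rho_1,\rho_2$ be defining functions of $\Omega_1,\Omega_2$ as in Section 2.2. The
symbols $E_a,S_a,T_a$ refer to $\rho_1$ for points of the source and to $\rho_2$ for points
of the target. For $z\in\Omega_1$ put $t=-\rho_1(z)$ and $s=-\rho_2(f(z))$. The functions
$\rho_2\circ f$ and $w\mapsto\max\{\rho_1(z):f(z)=w\}$ are negative and plurisubharmonic.
Applying the Hopf lemma to both, we get
\begin{equation}
\label{Hopf}
s\asymp t .
\end{equation}
If $n=1$, Lemma \ref{Normal} for $g(\xi)=f(z+\dist(z,b\Omega_1)\xi)$ gives
$|f'(z)|\le Cs/t\le C$ near $b\Omega_1$, and we are done. So let $n\ge2$.

\subsection{The differential near the boundary}

Let $J(z)$ be the differential of $T_{f(z)}^{-1}\circ f\circ T_z$ at the origin, so that
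\begin{equation}
\label{df}
df(z)=E_{f(z)}\,D_s\,J(z)\,D_t^{-1}E_z^{-1}.
\end{equation}

\begin{lemma}
\label{Scaling}
As $z\to b\Omega_1$, the distance from $J(z)$ to the group of unitary matrices fixing the
vector $e_n=(0,\dots,0,1)$ tends to zero.
\end{lemma}

\proof Let $z_k\to b\Omega_1$ and $w_k=f(z_k)$. It suffices to find a subsequence of
$J(z_k)$ which converges to an element of this group. We may assume that (\ref{Model})
holds for both $(z_k)$ and $(w_k)$, with limits $\sigma_1,\sigma_2$ and corresponding maps
$\Phi_j:\B\to M_j$.

Fix $R<1$. For large $k$, the map $T_{z_k}$ sends $\Phi_1(R\B)$ into $\Omega_1$, and
$T_{w_k}$ sends $\Phi_2(R\B)$ into $\Omega_2$. Thus $F_k=T_{w_k}^{-1}\circ f\circ T_{z_k}$
is defined on $\Phi_1(R\B)$. Since $f$ is a covering, $F_k$ has an inverse branch $G_k$ on
the simply connected domain $\Phi_2(R\B)$, with $G_k(0)=0$. Apply Lemma \ref{Normal} to
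$$
\xi\mapsto f(T_{z_k}(\Phi_1(R\xi)))\qquad\mbox{and}\qquad
\xi\mapsto T_{z_k}(G_k(\Phi_2(R\xi))),
$$
and let $R\to1$. By Montel's theorem, along a subsequence, $F_k\to F$ on $M_1$ and
$G_k\to G$ on $M_2$ locally uniformly.

By (\ref{Hopf}) and (\ref{Model}) we have $\sigma_2\circ F\asymp\sigma_1$ and
$\sigma_1\circ G\asymp\sigma_2$. Hence $F(M_1)\subset M_2$, $G(M_2)\subset M_1$, and
$F\circ G=\mathrm{id}$. Then $G\circ F=\mathrm{id}$ on the open set $G(M_2)$, and so on
$M_1$. By Cartan's theorem $U=\Phi_2^{-1}\circ F\circ\Phi_1$ is unitary, and
$J(z_k)\to dF(0)=U$. In view of (\ref{Cayley}), the relation
$\sigma_2\circ F\asymp\sigma_1$ becomes $|1+(U\xi)_n|\asymp|1+\xi_n|$ on $\B$. Letting
$\xi\to-e_n$ we get $(Ue_n)_n=1$, that is, $Ue_n=e_n$. \qed

In particular $J$ is bounded near $b\Omega_1$. There (\ref{Hopf}) and (\ref{df}) give
\begin{equation}
\label{Half}
\|df(z)\|\le Ct^{-1/2},\qquad |df(z)v|\le C|v|\quad\mbox{if }\partial\rho_1(z)v=0 .
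\end{equation}
So $f\in C^{1/2}(\overline\Omega_1)$, and only the normal derivative remains to be
estimated.

\begin{lemma}
\label{Covector}
Let $z$ be close enough to $b\Omega_1$, and let $\theta$ be a covector with
$|\theta-\partial\rho_1(z)|\le\sqrt t$. Then there is $\mu\in\C$, $|\mu|\asymp1$, such that
$$
\theta\,df(z)^{-1}=\mu\,\partial\rho_2(f(z))+O(\sqrt t).
$$
\end{lemma}

\proof Split rows into their first $n-1$ entries and the last one. Since
$\theta E_z=(0,1)+O(\sqrt t)$, the row $t^{-1}\theta E_zD_t$ has the form $(O(1),1+o(1))$
as $t\to0$. By Lemma \ref{Scaling}, multiplication by $J(z)^{-1}$ preserves this form. So
(\ref{df}) and (\ref{Hopf}) yield
$$
\theta\,df(z)^{-1}E_{f(z)}=t\,\big(O(1),1+o(1)\big)D_s^{-1}=\big(O(\sqrt t),\mu\big),
\qquad \mu=(1+o(1))\,t/s .
$$
It remains to recall that $(0,1)E_{f(z)}^{-1}=\partial\rho_2(f(z))$. \qed

\subsection{Improving the exponent}

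Let $r>0$ be small, and let $a\in\Omega_1$ satisfy $d=\dist(a,b\Omega_1)<r$. Take a
boundary point $p$ nearest to $a$ and the disc $\varphi$ given by (\ref{Disc}). Then
$a=\varphi(\tau)$ with $\tau=1-d/r$. Put
$$
w=f(a),\qquad u=E_w^{-1}(f\circ\varphi-w).
$$
The map $u$ is holomorphic near $\overline\D\setminus\{1\}$, and $u(\tau)=0$. Since $f$ is
$1/2$-H\"older, $|u|\le C\sqrt r$. The following reflection lemma is the main step.

\begin{lemma}
\label{Reflection}
Let $\varepsilon>0$. If $r$ is small enough, independently of $a$, there is a map $h$,
holomorphic near $\overline\D\setminus\{1\}$ and bounded on $\D$, such that
$$
|\overline u-h|\le\varepsilon|u|+C|1-\zeta|\qquad\mbox{on }b\D\setminus\{1\}.
$$
The constant $C$ does not depend on $a$.
\end{lemma}

\proof We work on $\overline\D\setminus\{1\}$, with $t=-\rho_1(\varphi(\zeta))=O(r)$. The
symbol $o(\cdot)$ refers to $r\to0$ and is uniform in $a$ and $\zeta$. The row
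$$
\lambda(\zeta)=\partial\rho_1(p)\,df(\varphi(\zeta))^{-1}E_w
$$
is holomorphic in $\zeta$. By Lemma \ref{Tangent} we may take $\theta=\partial\rho_1(p)$
in Lemma \ref{Covector}, which gives
$$
\lambda=\mu\,\partial\rho_2(w+E_wu)E_w+O(\sqrt t),\qquad |\mu|\asymp1 .
$$
Differentiate the expansion (\ref{Taylor}) of $\rho_2$ at $w$, writing
$\partial_j=\partial/\partial x_j$. The $j$-th entry of $\partial\rho_2(w+E_wu)E_w$ is
$\overline u_j+\partial_jS_w(u)+o(|u|)$ for $j<n$, and its last entry is $1+O(|u|)$. Hence
$|\lambda_n|\ge c$ for small $r$, and
$$
\lambda_j/\lambda_n=\overline u_j+\partial_jS_w(u)+o(|u|)+O(\sqrt t),\qquad j<n .
$$
Next, $\rho_2(w+E_wu)=O(t)$ by (\ref{Hopf}), so (\ref{Taylor}) itself gives
$$
\rho_2(w)+u_n+\overline u_n=O(|u|^2)+O(t).
$$
Therefore the holomorphic functions
$$
h_j=\lambda_j/\lambda_n-\partial_jS_w(u)\quad(j<n),\qquad h_n=-u_n-\rho_2(w)
$$
satisfy $|\overline u-h|\le\varepsilon|u|+C\sqrt t$ for small $r$. In particular $h$ is
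bounded. On $b\D$ we have $\sqrt t\le C|1-\zeta|$ by Lemma \ref{Tangent}. \qed

We can now finish the proof of Theorem \ref{Main}. Let $0<\alpha<1$ and $q=1/\alpha$. Take
$A$ from Proposition \ref{Riesz}, and fix $r$ so that Lemma \ref{Reflection} holds with
$\varepsilon=1/(2A)$. From here on, constants may depend on $\alpha$ and $r$, but not on
$a$. We obtain
$$
\|u\|_{q,\tau}\le\tfrac12\|u\|_{q,\tau}+C\|1-\zeta\|_{q,\tau}.
$$
Since $u$ is bounded, the first term on the right can be absorbed. On $b\D$ we have
$|1-\zeta|\le|\zeta-\tau|+(1-\tau)\le2|\zeta-\tau|$. As $q>1$, it follows that
\begin{equation}
\label{Integral}
\|1-\zeta\|_{q,\tau}^q\le C(1-\tau)\int_{b\D}|1-\zeta|^{q-2}\,|d\zeta|\le C(1-\tau).
\end{equation}
Thus $\|u\|_{q,\tau}\le C(1-\tau)^\alpha$, and Proposition \ref{Riesz} gives
$|u'(\tau)|\le C(1-\tau)^{\alpha-1}$. But $u'(\tau)=-rE_w^{-1}df(a)\nu$ and $1-\tau=d/r$, so
$$
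|df(a)\nu|\le Cd^{\alpha-1}.
$$
For small $r$ we have $|\partial\rho_1(a)\nu|\ge c$. Hence every unit vector is the sum of
a bounded multiple of $\nu$ and a bounded vector in $\ker\partial\rho_1(a)$. Together with
(\ref{Half}), this gives
$$
\|df(a)\|\le C\dist(a,b\Omega_1)^{\alpha-1}
$$
whenever $d<r$. The remaining points of $\Omega_1$ form a compact set, so the estimate
holds on all of $\Omega_1$. The Hardy--Littlewood lemma completes the proof. \qed

\section{Further remarks}

The last step used the source boundary only through Lemmas \ref{Tangent} and
\ref{Covector}, which ask nothing beyond $C^2$. This is why the hypothesis
$b\Omega_1\in C^{2+\varepsilon}$ of \cite{Su1} and the analysis of attached discs in
\cite{Su2} can both be avoided.

The argument stops at $\alpha=1$ for two reasons: the Riesz inequality fails for $q=1$, and
the integral in (\ref{Integral}) diverges. We make no claim about this endpoint for
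$n\ge2$.

\end{document}
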